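\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Hy{\mathbb{H}}
\DeclareMathOperator{\Rea}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Minimal surfaces with total curvature $-2\pi$\\
in $\Hy^2\times\R$: a short proof of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Pyo and Rodr\'\i guez proved in~\cite{pr} that a complete minimal
  surface of total curvature $-2\pi$ in $\Hy^2\times\R$ is a Scherk
  graph over an ideal quadrilateral. The existing proofs rely on a
  description of the surface at infinity.

  We give a short proof that needs no such description. Classical facts
  on complete surfaces show that the surface is conformally $\C$, with
  height function $\Rea(z^2/2)$. Liouville's theorem then shows that any
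  two such surfaces are congruent, and the Scherk graph is one of them.
\end{abstract}

\noindent{\it Mathematics Subject Classification:} Primary 53A10,
Secondary 53C42

\section{Introduction}

Osserman characterized the catenoid and Enneper's surface among the
complete orientable minimal surfaces of $\R^3$ by the value $-4\pi$ of
their total curvature $C(M)=\int_M K$, see~\cite[\S 9]{oss}. No other
non-flat example has total curvature so close to zero.

In $\Hy^2\times\R$, Collin and Rosenberg~\cite{cr} found complete minimal
graphs of finite total curvature over ideal polygonal domains, known as
Scherk graphs. Hauswirth and Rosenberg~\cite{hr} then obtained a
structure theory for complete minimal surfaces of finite total curvature,
which was completed by Hauswirth, Nelli, Sa Earp and
Toubiana~\cite{hnst}. It shows that the total curvature is a multiple of
$2\pi$ and that each end is asymptotic to a geodesic polygon at infinity.

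The analogue of Osserman's result is due to Pyo and
Rodr\'\i guez~\cite{pr}: total curvature $-2\pi$ forces the surface to be
a Scherk graph over an ideal quadrilateral. Starting from the structure
theory, they use catenoids as barriers to exclude one type of end, prove
that the four ideal vertices are distinct, order them by a flux
computation, and study intersections with vertical planes to get a graph.
Castro-Infantes and Rodr\'\i guez~\cite[\S 2]{cir} have recently sketched
a shorter argument by Alexandrov reflection, following Hauswirth, Menezes
and Rodr\'\i guez~\cite[Theorem 7]{hmr}. It needs the finer fact that the
sheets of the end are horizontal graphs over vertical planes.

In this note we prove the theorem (Theorem~\ref{th:main} below) without
the structure theory of~\cite{hr,hnst,hmr}, and without barriers, flux or
reflection. Instead of showing directly that the surface is a graph, we
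show that there is at most one such surface up to congruence. We quote
only classical intrinsic results on complete surfaces, stated in
Section~\ref{sec:prelim}, and the existence of one example, recalled in
Section~\ref{sec:example}. The surface is not assumed to be orientable,
proper or embedded.

The ingredients have well-known sources. Bounding the topology by the
total curvature goes back to Chern and Osserman~\cite{co}; for the use of
area growth to this end, see for instance~\cite{cy}. Our bound on the
conformal factor is a case of the theory of normal metrics of
Finn~\cite{f} and Huber~\cite{hu2}. The sinh-Gordon equation is the basic
tool of~\cite{hr}. The last step is an easy instance of the principle that
a harmonic map to $\Hy^2$ is determined, under suitable hypotheses, by its
Hopf differential. This principle is due to Wan and Au~\cite{w,wa};
see~\cite{httw,li} for polynomial differentials, and~\cite{fm} for its
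application to minimal graphs in $\Hy^2\times\R$. Manzano~\cite{m} has
recently combined the growth of a subharmonic function with a Liouville
argument to study entire minimal graphs in Heisenberg space. We prove
below what we need of these ideas.

\section{Preliminaries}
\label{sec:prelim}

All surfaces are connected and have no boundary. Let $g_{-1}$ be the
metric of $\Hy^2$, and let $X=(F,h):M\to\Hy^2\times\R$ be a minimal
immersion. The height function $h$ is harmonic. If $N_3$ is the vertical
component of a (local) unit normal $N$ and $\sigma$ is the second
fundamental form, then
\begin{equation}\label{eq:basic}
  |\nabla h|^2=1-N_3^2,\qquad
  K=-N_3^2-\tfrac12|\sigma|^2\leq -N_3^2 ,
\end{equation}
the second formula being the Gauss equation. We write $\Delta_M$ for the
Laplacian of $M$, and $\Delta$ for the Euclidean Laplacian in a complex
parameter $z=x+iy$.

We will use two classical results, neither of which involves an ambient
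space.

\begin{theorem}[Huber~\cite{hu}; Hartman~\cite{ha}, Shiohama~\cite{sh}]
  \label{th:classical}
  Let $M$ be a complete non-compact Riemannian surface with
  $\int_M|K|<\infty$.
  \begin{enumerate}
  \item $M$ has finite topology. If it is orientable, it is conformally a
    closed Riemann surface with finitely many points removed.
  \item The area $A(r)$ of the intrinsic ball of radius $r$ about any
    fixed point satisfies
    \[
    \lim_{r\to\infty}\frac{A(r)}{\pi r^2}=\chi(M)-\frac{C(M)}{2\pi}.
    \]
  \end{enumerate}
\end{theorem}

\noindent (The non-orientable case follows from the orientable one, since
passing to the orientation cover doubles both sides of the formula.)

\begin{lemma}[MacLane, Voss; see~{\cite[Lemma 9.6]{oss}}]\label{lem:pole}
  Let $\phi$ be holomorphic and nowhere zero on $\{|z|>1\}$. If
  $\int_\gamma|\phi|\,|dz|=\infty$ for every path $\gamma$ tending to
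  $\infty$, then $\phi$ has at most a pole at $\infty$.
\end{lemma}

From these we obtain a normal form for the surfaces of small total
curvature.

\begin{lemma}\label{lem:normal}
  Let $M$ be a complete minimal surface immersed in $\Hy^2\times\R$ with
  $-2\pi\leq C(M)<0$. After a vertical translation, $M$ has a global
  conformal parameter $z\in\C$ in which the height function and the
  induced metric $\lambda^2|dz|^2$ satisfy, for some constant $c$,
  \[
  h=\Rea(z^2/2),\qquad \lambda\leq c\,(1+|z|).
  \]
\end{lemma}

\begin{proof}
  We first determine the conformal type. Fix $p\in M$ with $K(p)<0$, and
  let $\rho$ be the ambient distance to $X(p)$. Since $\Hy^2\times\R$ is
  a Hadamard manifold and $M$ is minimal, $\Delta_M\rho^2\geq4$. In
  particular, $M$ is not compact. Let $B_r$ be the intrinsic ball about
  $p$, and $A(r)$ its area. Note that $\rho\leq r$ on $B_r$. Testing
  $\Delta_M\rho^2\geq4$ against the cutoff that falls linearly with the
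  distance from $1$ on $B_r$ to $0$ outside $B_{r+\varepsilon}$, we get
  \[
  4A(r)\leq 2(r+\varepsilon)\,\frac{A(r+\varepsilon)-A(r)}{\varepsilon}.
  \]
  Thus the increasing function $A$ satisfies $rA'\geq 2A$ almost
  everywhere, and $A(r)/(\pi r^2)$ is non-decreasing. For small $r$ this
  ratio equals $1-K(p)r^2/12+o(r^2)>1$, so Theorem~\ref{th:classical}
  gives
  \[
  \chi(M)>1+\frac{C(M)}{2\pi}\geq0 .
  \]
  A non-compact surface with positive Euler characteristic is a plane.
  By Theorem~\ref{th:classical} again, $M$ is conformally $\C$.

  Next we bound $\lambda$. We have $\Delta\log\lambda=-K\lambda^2\geq0$,
  and the measure $d\mu=\frac1{2\pi}\Delta\log\lambda\,dx\,dy$ has smooth
  density and mass at most $1$. Its potential
  \[
  P(z)=\int_\C\log|1-z/\zeta|\,d\mu(\zeta)
  \]
  solves $\Delta P=\Delta\log\lambda$, so $\lambda=e^P|e^G|$ with $G$
  entire. The inequality $|1-z/\zeta|\leq(1+|z|)(1+1/|\zeta|)$ gives
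  $P\leq\log(1+|z|)+{\rm const}$, that is,
  \[
  \lambda\leq c\,(1+|z|)\,|e^G|.
  \]
  As $M$ is complete, Lemma~\ref{lem:pole} applies to $\phi=ze^G$. Hence
  $e^G$ is a polynomial without zeros, so it is constant. This proves the
  bound on $\lambda$.

  Finally, $f=2h_z$ is entire, and by~\eqref{eq:basic}
  \begin{equation}\label{eq:f}
    |f|^2=\lambda^2(1-N_3^2)\leq c^2(1+|z|)^2 .
  \end{equation}
  So $f$ is a polynomial of degree at most one. Suppose it is constant.
  Then $\lambda^2-|f|^2=\lambda^2N_3^2\geq0$ is subharmonic, because
  $\log\lambda$ is. It is also integrable on $\C$, because
  $N_3^2\leq-K$. The mean value inequality on large disks shows that it
  vanishes, so $\lambda$ is constant and $C(M)=0$, a contradiction.
  Therefore $f$ has degree one, and an affine change of $z$ and a
  vertical translation give $h=\Rea(z^2/2)$.
\end{proof}

In this parameter $f=z$, so~\eqref{eq:f} shows that $|N_3|=1$ exactly at
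$z=0$. We choose the normal with $N_3(0)=1$, and define a smooth function
$\omega$ on $\C\setminus\{0\}$ by $N_3=\tanh\omega$. Then
\begin{equation}\label{eq:lambda}
  \lambda=|z|\cosh\omega .
\end{equation}

\begin{lemma}\label{lem:omega}
  The function $\omega$ is bounded on $\{|z|\geq1\}$, the function
  $\omega+\log|z|$ extends smoothly to $\C$, and
  \begin{equation}\label{eq:sinh}
    \Delta\omega=|z|^2\sinh\omega\cosh\omega
    \qquad\text{on }\C\setminus\{0\}.
  \end{equation}
\end{lemma}

\begin{proof}
  The first claim follows from~\eqref{eq:lambda} and the bound on
  $\lambda$. The second holds because $|z|e^\omega=\lambda(1+N_3)$ is
  smooth and positive on $\C$.

  Away from the origin, use $t+is=z^2/2$ as a local parameter. Then $h=t$
  and the induced metric is $\cosh^2\omega\,(dt^2+ds^2)$, so
  \[
  F^*g_{-1}=\sinh^2\omega\,dt^2+\cosh^2\omega\,ds^2 .
  \]
  Where $\omega\neq0$, this is a Riemannian metric of curvature $-1$. The
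  curvature of $a^2dt^2+b^2ds^2$ is
  $-\frac1{ab}\left((b_t/a)_t+(a_s/b)_s\right)$, and hence
  $\omega_{tt}+\omega_{ss}=\sinh\omega\cosh\omega$. This
  is~\eqref{eq:sinh} on the set $\{\omega\neq0\}$. The equation extends
  to the closure of that set by continuity, and is trivial on the
  remaining open set, where $\omega\equiv0$.
\end{proof}

\section{The model example}
\label{sec:example}

A {\it Scherk graph} over an ideal quadrilateral of $\Hy^2$ is a minimal
graph over its interior whose boundary values are $+\infty$ on two
opposite edges and $-\infty$ on the other two. Such a graph is closed in
$\Hy^2\times\R$, hence complete.

Let $\Omega$ be the ideal quadrilateral with vertices $\pm1,\pm i$ in the
disk model. By Collin and Rosenberg~\cite[Theorem 1 and Remark 7]{cr},
there is a Scherk graph $S$ over $\Omega$, and $|C(S)|\leq2\pi$. (Their
conditions for existence are immediate for $\Omega$, whose four edges have
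the same length after a symmetric truncation by horocycles. The bound on
$|C(S)|$ is the Gauss--Bonnet formula for compact approximating graphs,
followed by Fatou's lemma.) Since $N_3$ does not vanish on $S$, we have
$K<0$ by~\eqref{eq:basic}. Thus
\[
-2\pi\leq C(S)<0 ,
\]
and Lemmas~\ref{lem:normal} and~\ref{lem:omega} apply to $S$.

\section{Uniqueness of the Scherk graph}

\begin{theorem}\label{th:main}
  Every complete minimal surface $M$ immersed in $\Hy^2\times\R$ with
  $C(M)=-2\pi$ is a Scherk graph over an ideal quadrilateral. More
  precisely, $-2\pi\leq C(M)<0$ implies that $M$ is embedded and
  congruent to $S$.
\end{theorem}

\begin{proof}
  After vertical translations, Lemma~\ref{lem:normal} provides conformal
  parameterizations $X_1=(F_1,h)$ of $M$ and $X_2=(F_2,h)$ of $S$,
  defined on $\C$, with the same height function $h=\Rea(z^2/2)$. Let
  $\lambda_j$ and $\omega_j$ be the functions associated with $X_j$.

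  By Lemma~\ref{lem:omega}, the difference $v=\omega_1-\omega_2$ extends
  to a smooth bounded function on $\C$, and for $z\neq0$
  \[
  \Delta(v^2)=2(v_x^2+v_y^2)
  +|z|^2(\omega_1-\omega_2)(\sinh2\omega_1-\sinh2\omega_2).
  \]
  Both terms on the right are non-negative. Hence $v^2$ is a bounded
  subharmonic function on $\C$, and it is constant by Liouville's theorem.
  Both terms must then vanish, which gives $\omega_1=\omega_2$.

  Now~\eqref{eq:lambda} yields $\lambda_1=\lambda_2$, and therefore
  \[
  F_1^*g_{-1}=\lambda_1^2|dz|^2-dh^2=\lambda_2^2|dz|^2-dh^2=F_2^*g_{-1}.
  \]
  Since $S$ is a graph, $F_2:\C\to\Omega$ is a diffeomorphism. So
  $F_1\circ F_2^{-1}:\Omega\to\Hy^2$ is a local isometry. As $\Omega$ is
  connected, this map is the restriction of an isometry $T$ of $\Hy^2$.
  Thus $X_1=(T\times{\rm id})\circ X_2$, and $M$ is a Scherk graph over
  the ideal quadrilateral $T(\Omega)$.
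\end{proof}

\end{document}
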